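# The Euler characteristic of random spherical harmonics: a short proof of the covariance formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cammarota, Marinucci and Wigman found the asymptotic covariance of the Euler characteristics of excursion sets of random spherical harmonics. Their proof rests on a two-point analysis of critical points. We give a short proof that uses level curves instead. By the Gauss–Bonnet formula, the Euler characteristic is a functional of the values of the field plus a term involving the traceless Hessian. By symmetry, the second term is orthogonal to all quadratic polynomials. The leading constant is then a one-dimensional integral, and one elementary Gaussian inequality bounds the remainder.

## 1. Statement and background

Let $\lambda=\ell(\ell+1)$. Let $Y_{-\ell},\dots,Y_\ell$ be a real basis of the spherical harmonics of degree $\ell$ on $S^2$, orthonormal for $dx/4\pi$. With independent standard Gaussian variables $a_m$, put
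$$f=\frac1{\sqrt{2\ell+1}}\sum_{m=-\ell}^{\ell}a_mY_m .$$
Then $\Delta f=-\lambda f$ and $\mathbb E f(x)f(y)=P_\ell(x\cdot y)$, where $P_\ell$ is the Legendre polynomial. Throughout, $\ell\ge5$, and $C$, $c$ and all implied constants are absolute.

**Theorem 1** (Cammarota–Marinucci–Wigman [5]). *For all intervals $I_1,I_2\subseteq\mathbb R$,*
$$\operatorname{Cov}\big(\chi(f^{-1}I_1),\chi(f^{-1}I_2)\big)=\frac{\ell^3}{8\pi}\,\mathcal I_1\mathcal I_2+O(\ell^{5/2}),\qquad \mathcal I_i=\int_{I_i}(-t^4+4t^2-1)e^{-t^2/2}\,dt .$$

We deduce this from an orthogonal decomposition. Write $\phi$ and $\Phi$ for the standard Gaussian density and distribution function, and set
$$\chi_u=\chi(\{f\ge u\}),\qquad Q=\frac1{4\pi}\int_{S^2}(f^2-1)\,dx=\frac1{2\ell+1}\sum_m(a_m^2-1).$$

**Theorem 2.** *For every $u\in\mathbb R$,*
$$\chi_u=\lambda u\phi(u)+2(1-\Phi(u))+b(u)\,Q+W_u,\qquad b(u)=\Big(\frac\lambda2(u^3-u)+u\Big)\phi(u),$$
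*where $\mathbb EW_u=\mathbb E[W_uQ]=0$ and $\mathbb EW_u^2\le C\ell^{5/2}$.*

### Previous work

The proof in [5] writes $\chi$ as a signed count of critical points. It imports two substantial arguments from [6]. The first is an approximate Kac–Rice formula, which requires control of nearby pairs of critical points. The second is an asymptotic expansion of the two-point function in the entries of a conditional covariance matrix.

Cammarota and Marinucci [4] showed that the dominant fluctuation is a multiple of $Q$, by computing the second Wiener chaos of the critical-point count. They record the variance with error $O(\ell^2\log^2\ell)$. Under a non-degeneracy condition, their Theorem 2 states a bound corresponding to $\mathbb EW_u^2=O(\ell^2\log\ell)$. Their remainder estimate relies on the Kac–Rice analysis of [5, 6, 7].

Vidotto [13] simplified the computation of the second chaos by integration by parts, but did not treat the remainder. For the planar analogue, Di Bernardino, Shevchenko and Todino [8] estimate the chaos components of the critical-point count separately, building on Estrade and León [9]. I know of no earlier proof of Theorem 1 that avoids the second moment of critical points.

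### What is new

The contribution is the proof, which removes both of the difficult steps.

- **There is no analysis of close critical points.** We localise on the scalar equation $f=u$ instead of $\nabla f=0$. The only singularity is then $(1-P_\ell^2)^{-1/2}$, which is integrable. No Kac–Rice formula is used, and the joint law of the derivatives at two points may be degenerate.
- **There is no asymptotic expansion of a two-point function.** The coefficient $b(u)$ is exact, and comes from symmetry and a one-dimensional integral. The remainder needs only classical upper bounds on Legendre polynomials.

We use no result from [4]–[9] or [13]. The outside inputs are the Gauss–Bonnet, coarea and Sard (transversality) theorems, and the textbook bounds (1) and (2) below. The proof is complete at the end of Section 4. The optional Section 5 improves the error to $O(\ell^2\log\ell)$.

Several ideas have precedents. Biermé and Desolneux [3] combined Gauss–Bonnet with the coarea formula to compute *mean* Euler characteristics. Lemma 3 is a variant of Arcones' inequality [2] that is uniform over approximate delta functions. Bounds by $(1-r^2)^{-1/2}$ are familiar from work on nodal volumes [11].

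## 2. A Gaussian inequality

Orthogonality of functions on $\mathbb R^5$ always refers to the standard Gaussian measure, and $\|\cdot\|$ is the operator norm.

**Lemma 3.** *Let $k\ge1$ and let $\psi$ be a probability density on $\mathbb R$. Suppose that $R:\mathbb R^5\to\mathbb R$ is orthogonal to all polynomials of degree less than $k$, and that*
$$|R(z)|\le(1+\psi(z_1))\,e^{|z|^2/8}.$$
*Let $Z,Z'$ be jointly Gaussian, each standard in $\mathbb R^5$. Put $K=\mathbb E[Z{Z'}^{\mathsf T}]$ and $r=K_{11}$. If $|r|<1$, then*
$$|\mathbb E\,R(Z)R(Z')|\le C_k\frac{\|K\|^k}{\sqrt{1-r^2}},$$
*where $C_k$ depends only on $k$.*

*Proof.* Put $\delta=\|K\|$. If $\delta=0$, the expectation vanishes by independence.

**Case $\delta\ge1/2$.** The ten coordinates of $(Z,Z')$ span a Gaussian space of dimension $d$, with $2\le d\le10$. Choose an orthonormal basis $N=(N_1,\dots,N_d)$ of this space such that
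$$Z_1=N_1,\qquad Z_1'=rN_1+\sqrt{1-r^2}\,N_2 .$$
Each of $Z,Z'$ is the image of $N$ under a matrix with orthonormal rows, so $|Z|,|Z'|\le|N|$. Hence
$$\mathbb E|R(Z)R(Z')|\le\int_{\mathbb R^d}\big(1+\psi(n_1)\big)\big(1+\psi(rn_1+\sqrt{1-r^2}\,n_2)\big)e^{-|n|^2/4}\,dn\le\frac C{\sqrt{1-r^2}} .$$
For the last step, integrate first in $n_2$ and then in the other variables, using $\int\psi=1$. Since $1\le(2\delta)^k$, this case is proved.

**Case $0<\delta<1/2$.** Let
$$M=\frac1\delta\begin{pmatrix}0&K\\K^{\mathsf T}&0\end{pmatrix},\qquad\text{so that }\|M\|=1 .$$
For $|\tau|\le1/2$ and $v=(z,z')\in\mathbb R^{10}$, put
$$p_\tau(v)=\frac{\exp\big(-\frac12v\cdot(\mathrm{Id}+\tau M)^{-1}v\big)}{(2\pi)^5\sqrt{\det(\mathrm{Id}+\tau M)}},\qquad F(\tau)=\int R(z)R(z')\,p_\tau(v)\,dv .$$
We must bound $F(\delta)$.

The eigenvalues of $\mathrm{Id}+\tau M$ lie in $[1/2,3/2]$. Thus $p_\tau(v)\le Ce^{-|v|^2/3}$, and $\partial_\tau^jp_\tau$ equals $p_\tau$ times a polynomial in $v$ of degree at most $2j$, with coefficients bounded in terms of $j$ alone. It follows that $|\partial_\tau^jp_\tau(v)|\le C_je^{-|v|^2/4}$. We may therefore differentiate under the integral, and the bound on $R$ gives $|F^{(k)}|\le C_k$.

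Now let $j<k$. A monomial of degree at most $2j$ in $(z,z')$ has degree at most $j$ in one of $z,z'$. Since $p_0$ is the product of two standard Gaussian densities, the orthogonality of $R$ gives $F^{(j)}(0)=0$. Taylor's theorem yields $|F(\delta)|\le C_k\delta^k$. ∎

## 3. The value, gradient and traceless Hessian

### One point

The traceless part of the Hessian of $f$ is $T=\nabla^2f+\frac\lambda2f\,\mathrm{Id}$. In an orthonormal frame $(e_1,e_2)$ at $x$, write
$$\nabla f=\sqrt{\lambda/2}\,(\xi_1,\xi_2),\qquad T=\sigma\begin{pmatrix}\eta_1&\eta_2\\\eta_2&-\eta_1\end{pmatrix},\qquad\sigma=\sqrt{\lambda(\lambda-2)/8}.$$
We claim that $Z(x)=(f,\xi_1,\xi_2,\eta_1,\eta_2)$ is a standard Gaussian vector.

Rotation about $x$ through an angle $\alpha$ preserves the law of $f$. It multiplies $\xi=\xi_1+i\xi_2$ by $e^{i\alpha}$ and $\eta=\eta_1+i\eta_2$ by $e^{2i\alpha}$. So $f\xi$, $f\eta$, $\xi^2$, $\eta^2$, $\xi\eta$ and $\bar\xi\eta$ all have mean zero. This says that the five coordinates are uncorrelated, with equal variances within each pair.

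Along the great circle through $x$ in direction $e_1$, the field is stationary with covariance $\rho(\theta)=P_\ell(\cos\theta)$. Since $P_\ell'(1)=\lambda/2$ and $P_\ell''(1)=\lambda(\lambda-2)/8$,
$$\operatorname{Var}(\nabla f\cdot e_1)=-\rho''(0)=\frac\lambda2,\qquad\operatorname{Var}\nabla^2f(e_1,e_1)=\rho^{(4)}(0)=\frac{3\lambda^2}8-\frac\lambda4=\sigma^2+\frac{\lambda^2}4 .$$
As $\nabla^2f(e_1,e_1)=\sigma\eta_1-\lambda f/2$, both $\xi_1$ and $\eta_1$ have variance one. This proves the claim.

### Two points

We use two classical bounds, for $0<\theta\le\pi/2$:
$$P_\ell(\cos\theta)^2\le\frac2{\pi\ell\sin\theta}\le\frac1{\ell\theta},\tag{1}$$
$$|P_\ell^{(j)}(\pm\cos\theta)|\le C(\ell/\theta)^j(\ell\theta)^{-1/2}\qquad(0\le j\le4,\ \ \ell\theta\ge1).\tag{2}$$
The first is Bernstein's inequality [12, Theorem 7.3.3]. The second is the Jacobi polynomial bound [12, Theorem 7.32.2], applied to $P_\ell^{(j)}=2^{-j}(\ell+1)\cdots(\ell+j)P_{\ell-j}^{(j,j)}$.

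**Lemma 4.** *For $y\ne\pm x$, put $\theta=\arccos|x\cdot y|$ and $s=\ell\theta$. In any frames at $x$ and $y$, the matrix $K=\mathbb E[Z(x)Z(y)^{\mathsf T}]$ and its entry $r=K_{11}=\pm\rho(\theta)$ satisfy*
$$\|K\|\le C\min(1,s^{-1/2}),\qquad1-r^2\ge c\min(1,s^2).$$

*Proof.* Cauchy–Schwarz gives $\|K\|\le1$, so for the first bound assume $s\ge1$. Use normal coordinates centred at $x$ and at $y$. Each entry of $K$ is a linear combination of partial derivatives of $P_\ell(x\cdot y)$ of orders $m\le4$, with coefficients $O(\ell^{-m})$.

By the chain rule, a derivative of order $m$ is a sum of boundedly many terms $P_\ell^{(j)}(x\cdot y)\,\Pi$. Here $j\le m$, and $\Pi$ is a product of $j$ derivatives of $x\cdot y$ whose orders are positive and add up to $m$. All these factors are bounded. At least $2j-m$ of them have order one, and those are at most $\sin\theta$ in absolute value. Hence $|\Pi|\le C\theta^{2j-m}$, and (2) gives
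$$\ell^{-m}\big|P_\ell^{(j)}(x\cdot y)\,\Pi\big|\le Cs^{j-m-1/2}\le Cs^{-1/2}.$$

For the second bound, if $s\ge3/2$ then $r^2\le2/3$ by (1). If $s\le3/2$, then $\lambda\theta^2\le4$. The functions $-\rho''$ and $\rho^{(4)}$ are covariance functions, so they are bounded in absolute value by their values at $0$. Taylor's theorem gives
$$0\le1-\frac{\lambda\theta^2}4\le\rho(\theta)\le1-\frac{\lambda\theta^2}4+\frac{\lambda^2\theta^4}{64}\le1-\frac{3s^2}{16}.$$
Thus $1-r^2\ge3s^2/16$. ∎

## 4. Proofs of the theorems

Every fixed $u$ is almost surely a regular value of $f$. Indeed, the map $(a,x)\mapsto f(x)$ is linear and nonzero in $a$ for each $x$. It is therefore a submersion, and the parametric transversality theorem [10, Chapter 2, §3] applies.

### Proof of Theorem 2

**Step 1: Gauss–Bonnet.** Let $t$ be a regular value of $f$. The inward unit normal of $\{f\ge t\}$ is $\nu=\nabla f/|\nabla f|$. The geodesic curvature of its boundary is
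$$-\operatorname{div}\nu=\frac{-\Delta f+\nabla^2f(\nu,\nu)}{|\nabla f|}=\frac{\lambda f/2+T(\nu,\nu)}{|\nabla f|}.$$
Moreover $T(\nu,\nu)=\sigma w(\xi,\eta)$, where
$$w(\xi,\eta)=\eta_1\cos2\omega+\eta_2\sin2\omega\qquad\text{for }\xi=|\xi|e^{i\omega}\neq0 .$$
Set $w(0,\eta)=0$. The Gauss–Bonnet theorem gives
$$2\pi\chi_t=\operatorname{area}\{f\ge t\}+\int_{\{f=t\}}\frac{\lambda f/2+\sigma w}{|\nabla f|}\,d\mathrm{length}.$$

Let $\psi=\varepsilon^{-1}\mathbf 1_{[u,u+\varepsilon]}$ and $\Psi(t)=\int_{-\infty}^t\psi$. Almost every $t$ is regular by Sard's theorem. The set $\{\nabla f=0\}$ has zero area, because $f$ is analytic and almost surely nonconstant. Integrating against $\psi(t)\,dt$ and using the coarea formula, we obtain
$$X_\varepsilon:=\int\psi(t)\chi_t\,dt=\frac\lambda{4\pi}\int_{S^2}\Big(h(f)+\frac{2\sigma}\lambda\psi(f)\,w\Big)dx,\qquad h(t)=t\psi(t)+\frac2\lambda\Psi(t).\tag{3}$$

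**Step 2: the quadratic part.** The function $\psi(t)w(\xi,\eta)$ is orthogonal to every polynomial of degree at most two in $(t,\xi,\eta)$. Indeed, a monomial that does not involve $\eta$ gives zero on integrating in $\eta$. A monomial of degree at most one in $\xi$ gives zero on integrating in $\omega$. Every monomial of degree at most two is of one of these kinds.

So only $h$ contributes to the quadratic part. Let $H_0=1$, $H_1=t$, $H_2=t^2-1$, $H_3=t^3-3t$ be the first Hermite polynomials, and put $c_j=\frac1{j!}\int hH_j\phi$. Then
$$R(t,\xi,\eta)=h(t)-\sum_{j=0}^2c_jH_j(t)+\frac{2\sigma}\lambda\psi(t)w(\xi,\eta)$$
is orthogonal to all polynomials of degree at most two.

We have $|c_j|\le C$ for $j\le3$, because $\int\psi=1$, $0\le\Psi\le1$, and $tH_j(t)\phi(t)$ is bounded. Also $|w|\le|\eta|$ and $2\sigma\le\lambda$. Hence
$$|R(z)|\le C(1+\psi(z_1))\,e^{|z|^2/8},\tag{4}$$
uniformly in $u$, $\varepsilon$ and $\ell$. The value $R(Z(x))$ does not depend on the frame at $x$. Since $\int_{S^2}f=0$, formula (3) becomes
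$$X_\varepsilon=\lambda c_0+\lambda c_2Q+W^\varepsilon,\qquad W^\varepsilon=\frac\lambda{4\pi}\int_{S^2}R(Z(x))\,dx.\tag{5}$$

**Step 3: the remainder.** For fixed $\varepsilon$, the function $R$ has polynomial growth, so Fubini's theorem applies below. Orthogonality of $R$ to constants gives $\mathbb EW^\varepsilon=0$. By Gaussian regression, $\mathbb E[f(y)^2\mid Z(x)]$ is a polynomial of degree at most two in $Z(x)$. Hence also $\mathbb E[W^\varepsilon Q]=0$.

By (4), Lemma 3 with $k=3$, and Lemma 4,
$$|\mathbb E\,R(Z(x))R(Z(y))|\le C\,\frac{\min(1,s^{-3/2})}{\min(1,s)}\le Cs^{-3/2}.$$
Integrating over $x$ and $y$ gives
$$\mathbb E(W^\varepsilon)^2\le C\lambda^2\int_0^{\pi/2}(\ell\theta)^{-3/2}\sin\theta\,d\theta\le C\ell^{5/2}.\tag{6}$$

**Step 4: the limit $\varepsilon\to0$.** Fix $\ell$ and $u$. Almost surely $u$ is a regular value. Then $\chi_t$ is constant for $t$ near $u$, so $X_\varepsilon\to\chi_u$. Using $\int_u^\infty H_2\phi=u\phi(u)$, we also have
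$$\lambda c_0\to\lambda u\phi(u)+2(1-\Phi(u)),\qquad\lambda c_2\to\frac\lambda2uH_2(u)\phi(u)+u\phi(u)=b(u).$$
By (5), $W^\varepsilon\to W_u$ almost surely. Fatou's lemma and (6) give $\mathbb EW_u^2\le C\ell^{5/2}$. A sequence that is bounded in $L^2$ and converges almost surely converges weakly in $L^2$ to the same limit. So $W_u$ is orthogonal to $1$ and $Q$. ∎

### Proof of Theorem 1

Put $\chi_{-\infty}=2$ and $\chi_{+\infty}=0$. If $I$ has endpoints $u\le v$, then almost surely
$$\chi(f^{-1}I)=\chi_u-\chi_v .$$
This follows from additivity, since a regular level set is a finite disjoint union of circles and has Euler characteristic zero. Including or omitting these boundary circles does not change $\chi$.

Let $g(t)=(t^3-t)e^{-t^2/2}$, and set $g$, $b$ and $W$ equal to zero at $\pm\infty$. Then
$$g'(t)=(-t^4+4t^2-1)e^{-t^2/2},\qquad b=\frac{\lambda}{\sqrt{8\pi}}\,g+O(1).$$
If $I_i$ has endpoints $u_i\le v_i$, Theorem 2 gives
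$$\chi(f^{-1}I_i)-\mathbb E\chi(f^{-1}I_i)=B_iQ+V_i,$$
where
$$B_i=b(u_i)-b(v_i)=-\frac{\lambda}{\sqrt{8\pi}}\,\mathcal I_i+O(1),\qquad V_i=W_{u_i}-W_{v_i}.$$
Here $V_i$ is orthogonal to $Q$, and $\mathbb EV_i^2\le C\ell^{5/2}$. Also $\mathbb EQ^2=2/(2\ell+1)$ and $|\mathcal I_i|\le C$. By Cauchy–Schwarz, the covariance equals
$$\frac{2B_1B_2}{2\ell+1}+\mathbb E[V_1V_2]=\frac{\ell^3}{8\pi}\mathcal I_1\mathcal I_2+O(\ell^2)+O(\ell^{5/2}),$$
with absolute constants. ∎

## 5. Supplement: a smaller error

Subtracting one more term recovers the order of remainder stated in [4], with no non-degeneracy condition.

**Proposition 5.** *Theorems 1 and 2 hold with $\ell^2\log\ell$ in place of $\ell^{5/2}$.*

*Proof.* It suffices to improve (6). Let $\beta=\int\psi\phi\in[0,1]$, and put
$$\widetilde R=R-c_3H_3(t)-\frac{\beta\sigma}{2\lambda}|\xi|^2w=\Big(h-\sum_{j=0}^3c_jH_j\Big)(t)+\frac{2\sigma}\lambda\Big(\psi(t)-\frac\beta4|\xi|^2\Big)w .$$
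This function satisfies (4). We claim that it is orthogonal to all polynomials of degree at most three. This is clear for the first summand on the right. For the second, the argument of Step 2 leaves only the monomials $\eta_i\xi_j\xi_m$. For these, integration in $t$ and $|\xi|$ produces the factor
$$\beta\,\mathbb E|\xi|^2-\frac\beta4\,\mathbb E|\xi|^4=2\beta-2\beta=0 .$$

Lemma 3 with $k=4$ and Lemma 4 now give
$$\mathbb E\Big(\int_{S^2}\widetilde R(Z(x))\,dx\Big)^2\le C\int_0^{\pi/2}\min\big((\ell\theta)^{-1},(\ell\theta)^{-2}\big)\,\theta\,d\theta\le C\frac{\log\ell}{\ell^2}.\tag{7}$$

It remains to treat the cubic terms. Green's identity on $S^2$ gives
$$\int\nabla^2f(\nabla f,\nabla f)=\frac12\int\nabla f\cdot\nabla|\nabla f|^2=\frac\lambda2\int f|\nabla f|^2,\qquad\int f|\nabla f|^2=\frac\lambda2\int f^3 .$$
Hence $\int T(\nabla f,\nabla f)=\frac{\lambda^2}2\int f^3=\frac{\lambda^2}2\int H_3(f)$. Since $T(\nabla f,\nabla f)=\frac{\lambda\sigma}2|\xi|^2w$, we obtain
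$$W^\varepsilon=\frac\lambda{4\pi}\Big[\Big(c_3+\frac\beta2\Big)\int_{S^2}H_3(f)\,dx+\int_{S^2}\widetilde R(Z(x))\,dx\Big].\tag{8}$$

The identity $\mathbb E\,H_3(f(x))H_3(f(y))=6P_\ell(x\cdot y)^3$ gives
$$\mathbb E\Big(\int_{S^2}H_3(f)\,dx\Big)^2=48\pi^2\int_{-1}^1P_\ell(t)^3\,dt .$$
The last integral vanishes for odd $\ell$. For even $\ell$, the Ferrers–Adams formula [1, §6.8] and Stirling's formula show that it equals
$$\frac2{3\ell+1}\binom\ell{\ell/2}^3\binom{3\ell}{3\ell/2}^{-1}=O(\ell^{-2}).$$
Together with (7) and (8), this gives $\mathbb E(W^\varepsilon)^2\le C\ell^2\log\ell$. ∎
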